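\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\LMD}{LMD}

\begin{document}

\title{An index formula on tropical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Tsutsui's Riemann--Roch conjecture for permissible
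$C^\infty$-divisors on compact tropical manifolds of any dimension.
It follows from an index formula for arbitrary $C^1$ sections with finitely
many critical points. We also show that every line bundle has a permissible
section.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
The sections of a tropical line bundle do not form a sheaf of abelian groups,
so a tropical Riemann--Roch formula needs a substitute for cohomology.
Tsutsui \cite{Ts1} proposed one modeled on Floer complexes. Let $s$ be a
permissible smooth section of a line bundle $L$ on a compact tropical manifold
$X$. He defined a graded group $\LMD^\bullet(X;s)$, the sum of the local Morse
data of $s$ at the points where $ds$ is integral, and conjectured that
\begin{equation}\label{conj}
\chi(\LMD^\bullet(X;s))=\int_X\ch(L)\td(X).
\end{equation}
This is \cite[Conjecture 1.2]{Ts1}, made precise in \cite{Ts2} using the Todd
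class of L\'opez de Medrano, Rinc\'on and Shaw \cite{LRS2}.

We prove \eqref{conj} for all compact tropical manifolds. They may have
boundary, and need not be projective or realizable, or have a rational
polyhedral decomposition. More generally, Theorem \ref{main} writes the right
hand side as a sum of local terms for any $C^1$ section with finitely many
critical points, permissible or not. Permissible sections always exist
(Proposition \ref{exist}), so \eqref{conj} applies to every line bundle.

\subsection{}
Formula \eqref{conj} is proved in \cite{Ts1} for curves and for integral affine
manifolds with a Hessian form. For trivial $L$, its right hand side was
conjectured to be the Euler characteristic of $X$ in
\cite[Conjecture 6.13]{LRS2}, and this was shown there for surfaces with a
Delzant face structure. (It is the case $g=0$ of Theorem \ref{PL} below.) On the
same surfaces, the right hand side is computed for curves in moderate position
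in \cite{Ts2}. Our local input is the Euler characteristic of a divisor on a
Bergman fan, developed in \cite{BEST,LLPP,CCKR,Ch}.

\subsection{}
The method can be seen on a metric graph. Let $g$ be a piecewise linear section
of $L$ whose slopes need not be integers. At a point with outgoing slopes
$a_1,\dots,a_n$, put
\[
\iota=1+\fl{a_1}+\dots+\fl{a_n}.
\]
This is the Euler characteristic of the round-down of an $\bR$-divisor on
$\mathbb{P}^1$. The sum of $\iota$ over the vertices, minus its sum over the
edges, is $\deg L+\chi(X)$. On the other hand, $\iota$ vanishes at a bivalent
point where the derivative stays strictly between two consecutive integers. If
all slopes at a point are small, then $\iota=1-\#\{i:a_i<0\}$, which is the
Euler characteristic of the Morse data of $g$. So when $g$ is close to $s$, the
sum concentrates near the critical points of $s$ and gives \eqref{conj}.

In higher dimensions we round down $\bR$-divisors on Bergman fans, and prove
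the same three statements.

\subsection{}
Section 1 fixes the definitions. In Section \ref{s2} we define $\iota$ and prove
the two local statements. Section \ref{s3} contains the global one, which is a
computation on the special fiber of a formal semistable degeneration. In
Section \ref{s4} we pass from piecewise linear to $C^1$ sections.

\section{Preliminaries}

\subsection{Matroidal cones}
A \emph{matroidal cone} is a subset $C\subset N_\bR$, for a lattice $N$, that is
integrally isomorphic to the support of the Bergman fan of a loopless matroid.
We write $C_w$ for its local cone at $w$. Local cones and products of matroidal
cones are matroidal, and so are quotients by rational subspaces of the
lineality space (\cite{AK,FR,LRS2}).

We call the closed cones of the coarse subdivision \cite{AK} the \emph{faces} of
$C$. On the relative interior of a face, $C_w$ is constant and its lineality
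space is the span of the face. Every fan with support $C$ refines the coarse
subdivision.

\subsection{Tropical manifolds}
Let $\bT=[-\infty,\infty)$. Throughout, $X$ is a compact tropical manifold of
dimension $d$ in the sense of \cite[Definition 2.3]{LRS2}. Each $x\in X$ has a
chart onto a neighborhood of $(0,-\infty)$ in $C_x\times\bT^{r}$, where $C_x$ is
a matroidal cone spanning $N_{x,\bR}$. We denote the coordinates by $(y,t)$, and
the lineality space of $C_x$ by $\Lambda_x$. In this chart
$\Lambda_x\subset\Lambda_{x'}$ for $x'$ near $x$. The point $x$ is \emph{finite}
if $r=0$, and otherwise it lies on $r$ local branches $\{t_i=-\infty\}$ of the
boundary.

The germs at $x$ of the sheaf $\Aff$ are the affine functions of $y$ with linear
part in $N_x^\vee$. A line bundle is an element of $H^1(X,\Aff)$.

If a function on $X$ is constant on the open cells of a finite cell
decomposition, its Euler integral $\int_X(-)\,d\chi$ is the sum of its values on
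the cells, with signs $(-1)^{\dim}$.

\subsection{Cohomology}\label{coh}
Let $\cF^\bullet$ be the sheaf of graded algebras of tropical forms. Its stalk
at $x$ is $\bigwedge^\bullet N_{x,\bR}^\vee$ modulo the forms vanishing on all
maximal faces of $C_x$. For $Z$ closed in an open set $U$, Poincar\'e--Verdier
duality (\cite{JRS,GS1}) gives
\[
H^j_Z(U,\cF^k)\simeq H_c^{d-j}(Z,\cF^{d-k}|_Z)^\vee .
\]
Suppose $Z$ is polyhedral of dimension at most $d-k$. Then this group is zero
for $j<k$, and for $j=k$ a class is determined by its restriction to the
complement of a closed polyhedral set of dimension less than $d-k$. We refer to
these two facts as \emph{purity}.

A tropical cycle $Z$ of codimension $k$ has a class
$[Z]\in H^k_{|Z|}(X,\cF^k)$, and $c_1(L)$ is the class of any Cartier divisor
representing $L$ (\cite{JRS,GS1}). Convex functions have effective divisors.

A matroidal cone carries CSM cycles $\csm_k(C)$, supported on its faces of
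dimension $k$ (\cite{LRS1,LRS2}). They are compatible with passing to local
cones, and $\csm_{k+1}(C\times\bR)=\csm_k(C)\times\bR$. The cycle $\csm_k(X)$ is
given on $C\times\bT^r$ by the sum of the closures of the cycles $\csm_k$ of the
$2^r$ strata $C\times\bR^J\times\{-\infty\}$. Put $c_i(X)=[\csm_{d-i}(X)]$. Then
$\td(X)$ is the Todd polynomial in these classes, $\ch(L)=e^{c_1(L)}$, and
$\int_X$ is evaluation on the fundamental class.

\subsection{Chow rings of fans}\label{chow}
Let $\Sigma$ be a unimodular fan whose support $C$ is matroidal of dimension
$d$. We write $u_\rho$ for the primitive generator of a ray $\rho$, and
$\Sigma^\sigma$ for the star of a cone $\sigma$ modulo its span. Let $A(\Sigma)$
be the real Chow ring of the toric variety $X_\Sigma$, and $x_\sigma$ the class
of the orbit closure of $\sigma$. There is a map $\deg\colon A^d(\Sigma)\to\bR$
with value $1$ on every maximal cone, and it defines a perfect pairing
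(\cite[Theorem 3.8]{GS2}). Define $c_i(\Sigma)\in A^i(\Sigma)$ by
\[
\deg(c_i(\Sigma)x_\tau)=\text{the weight of $\csm_{d-i}(C)$ on $\tau$},
\qquad \dim\tau=d-i .
\]
By the properties of CSM cycles above, the total class $c(\Sigma)$ restricts to
$c(\Sigma^\sigma)$.

The canonical compactification $\ov\Sigma$ is a compact tropical manifold, made
of one cube $[0,\infty]^{\dim\sigma}$ for each cone $\sigma$. By \cite{AP} there
is a ring isomorphism
\[
A(\Sigma)\simeq\bigoplus_k H^k(\ov\Sigma,\cF^k)
\]
taking $\deg$ to $\int_{\ov\Sigma}$. It takes $x_\sigma\alpha$ to the class of
the cycle in the stratum $\ov{\Sigma^\sigma}$ dual to $\alpha|_{\Sigma^\sigma}$.

\subsection{Sections and Morse data}
A \emph{section} of $L$ is a collection of local continuous functions, its
\emph{representatives}, whose differences lie in $\Aff$ and form a cocycle for
$L$. We may add any local section of $\Aff$ to a representative.

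A section $s$ is $C^1$ if its representatives are locally restrictions of
continuous functions $f(y,t)$ on $N_\bR\times\bT^r$ whose first partial
derivatives exist for finite $t$ and extend continuously. Since $f$ is locally
bounded, $\partial f/\partial t_i$ vanishes at $t_i=-\infty$. We call $s$
\emph{smooth} if the $f$ are smooth functions of $y$ and the $e^{t_i}$. Smooth
sections are the $C^\infty$-divisors of \cite{Ts1}, but only the $C^1$ condition
will be needed. The differential $ds(x)$ is an element of
$N^\vee_{x,\bR}/N_x^\vee$.

\begin{defn}
A point $x$ is \emph{critical} for $s$ if $ds(x)$ is integral on $\Lambda_x$.
The section $s$ is \emph{permissible} if it has finitely many critical points,
and $ds(x)$ is integral on all of $N_x$ at each of them.
\end{defn}

The set of critical points is closed. For a continuous function $F$ on a space
$A$, put
\[
\mu_x(A,F)=\bigl(R\Gamma_{\{F\ge F(x)\}}\bZ_A\bigr)_x .
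\]
Its cohomology is the limit of $H^\bullet(U,U\cap\{F<F(x)\})$ over neighborhoods
$U$ of $x$ in $A$. We set it equal to zero for $x\notin A$. For permissible $s$,
\[
\LMD^\bullet(X;s)=\bigoplus_{p\ \mathrm{critical}}H^\bullet(\mu_p(X,f_p)),
\]
where $f_p$ is a representative with $df_p(p)=0$.

\begin{rmk}
In \cite{Ts1} permissibility is expressed through the microsupport
$SS_x\subset N_{x,\bR}^\vee$ of $\bZ_{C_x}$ at the origin. The translation rests
on two facts. First, $SS_x$ spans $\Lambda_x^\perp$, since a sheaf is constant in
a direction exactly when its microsupport annihilates that direction.

Second, the lineality space of $SS_x$ is zero. To see this, write $C_x$ as the
Bergman fan of a simple matroid of rank $n$, with rays the indicator vectors of
flats, so that a covector is a tuple $(\xi_i)$ with sum zero. If
$\{i:\xi_i\le0\}$ spans a proper flat $H$, the poset of flats on which $\xi$ is
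negative is contracted by $F\ge F\cap H\le H$. This condition is open, so
$\xi\notin SS_x$ by \cite[Theorem 5.5.5]{KS}. Now take a complete flag of flats
beginning with an element $b$. The conormal space of its cone lies in $SS_x$, and
contains a $\xi$ with $\xi_b=0$ and exactly $n$ nonpositive coordinates. Any small
displacement that increases $\xi_b$ therefore leaves $SS_x$.
\end{rmk}

\section{Local Indices}\label{s2}

In this section $C$ is a matroidal cone. We write $\td(z)=z/(1-e^{-z})$, and
$\td c(\Sigma)$ for the Todd polynomial in the $c_i(\Sigma)$.

\subsection{Rounding}
For a unimodular fan $\Sigma$ on $C$ and $D\in A^1(\Sigma)$, put
\[
\chi(\Sigma,D)=\deg\Bigl(e^D\,\td c(\Sigma)\prod_\rho\td(x_\rho)\Bigr).
\]
As $(1-e^{-x_\rho})\td(x_\rho)=x_\rho$, we have (cf.\ \cite{CCKR})
\begin{equation}\label{rec}
\chi(\Sigma,D)-\chi(\Sigma,D-x_\rho)=\chi(\Sigma^\rho,D|_{\Sigma^\rho}).
\end{equation}

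If $\Sigma$ is the fan of flags of flats of a matroid $M$, then
$\chi(\Sigma,0)=1$. Indeed, $c(\Sigma)$ is the Chern class of the tautological
subbundle by \cite[Sections 7, 8]{BEST}, so $\chi(\Sigma,0)$ is the Euler
characteristic of $\lambda_{-1}\mathcal{Q}_M^\vee$ on the permutohedral variety.
For realizable $M$ this is $\chi(\cO_W)=1$ for a wonderful compactification $W$,
and the general case follows by valuativity (\cite[Section 5]{BEST}; see
\cite{LLPP,Ch}).

A function $g$ on $C$ is \emph{conical} if it is linear, with real coefficients,
on the cones of some rational fan with support $C$. Its \emph{pieces} are the
resulting linear forms on the spans of the maximal cones.

\begin{defn}
Let $g$ be linear on the cones of a unimodular fan $\Sigma$ on $C$. Put
\[
\fl g=\sum_\rho\fl{g(u_\rho)}\,x_\rho,\qquad \iota(C,g)=\chi(\Sigma,\fl g).
\]
\end{defn}

Adding an integral linear form to $g$ does not change $\iota(C,g)$.

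\begin{lem}\label{van}
Let $\Lambda$ be a rational subspace of the lineality space of $C$, and
$\pi\colon C\to C/\Lambda$ the projection.
\begin{enumerate}
\item The number $\iota(C,g)$ is independent of $\Sigma$, and
$\iota(C,g'\circ\pi)=\iota(C/\Lambda,g')$ for conical $g'$. In particular
$\iota(C,0)=1$.
\item Suppose the convex hull of the restrictions to $\Lambda$ of the pieces of
$g$ contains no integral form. Then $\iota(C,g)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma'$ be a unimodular fan on $C/\Lambda$ such that $\pi$ is a map of fans
$\Sigma\to\Sigma'$. The morphism $\pi\colon X_\Sigma\to X_{\Sigma'}$ is proper.
If $\tau'$ is the smallest cone containing $\pi(\tau)$, then
$\pi_*x_\tau=x_{\tau'}$ when $\dim\tau=\dim\tau'+\dim\Lambda$, and
$\pi_*x_\tau=0$ otherwise. Hence $\pi_*$ preserves $\deg$, and
$c(\Sigma)=\pi^*c(\Sigma')$. Since $\prod\td(x_\rho)=\td(X_\Sigma)$, the
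Grothendieck--Riemann--Roch theorem (\cite[Section 18.3]{Fu}) gives
\[
\chi(\Sigma,\fl g)=
\deg\bigl(\ch(R\pi_*\cO(\fl g))\,\td c(\Sigma')\,\td(X_{\Sigma'})\bigr).
\]

Over the affine chart of $\tau'\in\Sigma'$, the weight $m$ part of
$R^i\pi_*\cO(\fl g)$ is the reduced cohomology $\widetilde H^{i-1}(V_m)$ of
\[
V_m=\{w\in\pi^{-1}(\tau'): g(w)+m(w)<0\}.
\]
This is \cite[Theorem 9.1.3]{CLS}, because $\fl{g(u_\rho)}+m(u_\rho)<0$ if and
only if $g(u_\rho)+m(u_\rho)<0$, and $V_m$ retracts to the simplicial complex
spanned by these $u_\rho$.

(1) Let $g=g'\circ\pi$ with $g'$ linear on the cones of $\Sigma'$. Then $V_m$ is
convex. It is empty exactly when $m$ vanishes on $\Lambda$ and $g'+m\ge0$ on
$\tau'$. Thus $R\pi_*\cO(\fl g)=\cO(\fl{g'})$. The case $\Lambda=0$ gives
invariance under refinement, hence independence of $\Sigma$. The general case
gives the second claim.

(2) Fix $\Sigma'$ and refine $\Sigma$ so that it maps to $\Sigma'$. For each $m$
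there is a vector $e\in\Lambda$ on which all pieces of $g+m$ are positive. So
$g+m$ increases from $-\infty$ to $\infty$ on every line parallel to $e$. Then
$V_m$ is the region below the graph of a continuous function on the convex set
$\pi^{-1}(\tau')/\bR e$. It is contractible, so $R\pi_*\cO(\fl g)=0$.
\end{proof}

\subsection{Functions close to a linear form}\label{phi}
For a real linear form $\xi$, define a function on $C$ by
\[
\varphi_\xi(w)=\iota(C_w,\xi).
\]
It is constant on the relative interior of each face. By Lemma \ref{van}(2), it
vanishes there unless $\xi$ is integral on the span of the face. We can therefore
write
\begin{equation}\label{nY}
\varphi_\xi=\sum_Y n_Y\mathbf 1_Y ,
\end{equation}
where each $Y$ is a nonempty union of faces on whose spans $\xi$ is integral. If
$\xi$ is integral, then $\varphi_\xi=\mathbf 1_C$.

\begin{prop}\label{small}
There is an $\epsilon>0$, depending only on $C$, $\xi$ and a choice of norm, such
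that for every conical $h$ whose pieces have norm less than $\epsilon$,
\[
\iota(C,\xi+h)=\sum_Y n_Y\,\chi(\mu_0(Y,h)).
\]
\end{prop}

\begin{proof}
Fix a unimodular fan $\Sigma_0$ on $C$. Choose $\epsilon$ so that, on the span of
each $\tau\in\Sigma_0$, no integral form other than possibly $\xi$ itself is
within $\epsilon$ of $\xi$. Let $\Sigma$ be a unimodular refinement of $\Sigma_0$
on whose cones $h$ is linear. The vectors $u_\rho$ may be long, so the values
$h(u_\rho)$ need not be small.

Step 1: We show that $h$ can be scaled down. Let $W$ be the convex set of
functions $h'$, linear on the cones of $\Sigma$, with pieces of norm less than
$\epsilon$, and with the same sign ($+$, $0$ or $-$) as $h$ on every ray. We claim
that $\iota(C,\xi+h')$ is constant on $W$.

A small increase of the nonzero values $h'(u_\rho)$ does not change
$\fl{\xi+h'}$. So it suffices to follow a generic segment in $W$. It crosses one
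wall
\[
(\xi+h')(u_\rho)=k\in\bZ,\qquad h'(u_\rho)\ne0,
\]
at a time. Take an integral form $m$ with $m(u_\rho)=k$. By \eqref{rec}, the jump
at the wall is $\iota(|\Sigma^\rho|,\xi+h'-m)$.

Let $\tau\in\Sigma_0$ contain $u_\rho$ in its relative interior. Then
$\Lambda=\operatorname{span}(\tau)/\bR u_\rho$ lies in the lineality space of
$|\Sigma^\rho|$. Consider a convex combination of the restrictions to
$\operatorname{span}(\tau)$ of the pieces of $\xi+h'$ along $\rho$. It is within
$\epsilon$ of $\xi$, and it takes the value $k\neq\xi(u_\rho)$ at $u_\rho$. So it
is not integral, and the jump is zero by Lemma \ref{van}(2).

Step 2: After scaling $h$ we have
$\fl{\xi+h}=\fl\xi-\sum_{\rho\in J}x_\rho$, where $J$ is the set of rays with
$\xi(u_\rho)\in\bZ$ and $h(u_\rho)<0$. Repeated use of \eqref{rec} gives
\[
\iota(C,\xi+h)=\sum_{\sigma}(-1)^{\dim\sigma}
\chi(\Sigma^\sigma,\fl\xi|_{\Sigma^\sigma}),
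\]
summed over the cones with all rays in $J$, including $\sigma=0$. By Lemma
\ref{van}(1), the Euler characteristic on the right is the value of $\varphi_\xi$
on the interior of $\sigma$. We may extend the sum to all cones on whose rays $h$
is negative, since $\varphi_\xi$ vanishes on the interiors of the added cones.

Now substitute \eqref{nY}. The coefficient of $n_Y$ is $1$ minus the Euler
characteristic of the simplicial complex spanned by the negative rays in $Y$. This
is $\chi(Y,Y\cap\{h<0\})=\chi(\mu_0(Y,h))$.
\end{proof}

\section{A Formula for Piecewise Linear Sections}\label{s3}

A section $g$ of $L$ is \emph{piecewise linear} if near each $x$ it has a
representative $\mathrm{const}+g_x(y)$, with $g_x$ a conical function on $C_x$
whose pieces are rational. They need not be integral.

\begin{thm}\label{PL}
For every piecewise linear section $g$ of $L$,
\begin{equation}\label{eqPL}
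\int_X\ch(L)\td(X)=\int_X\iota(C_x,g_x)\,d\chi(x).
\end{equation}
\end{thm}

The proof occupies the rest of this section.

\subsection{Triangulations}
A \emph{triangulation} of $X$ is a finite polyhedral decomposition whose cells are,
in charts, the closures of simplicial polyhedra
\[
\sigma+\operatorname{cone}(-e_i: i\in I).
\]
Here $\sigma$ is a simplex of finite points, and the $e_i$ are coordinate vectors
of $\bT^r$. We require the open star of each vertex to lie in a chart. Such a cell
is $\sigma\times[0,\infty]^I$, with barycentric coordinates $\lambda_u$ on $\sigma$
and coordinates $\kappa_i$ on the second factor. It is \emph{bounded} if
$I=\emptyset$.

The cells at a vertex $v$ form a fan $\Sigma_v$ on $C_v$, not necessarily rational.
We write $\Sigma_\sigma$ for its star at a cell $\sigma$. The triangulation is
\emph{unimodular} if all $\Sigma_v$ are unimodular and all bounded edges have
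lattice length one. It is \emph{adapted} to $g$ if $g$ is affine on cells and
independent of the $\kappa_i$.

For an adapted triangulation, Lemma \ref{van}(1) shows that $\iota(C_x,g_x)$ is
constant on each $\sigma^\circ\times(0,\infty]^I$. The Euler integral of $1$ over
$(0,\infty]$ is zero. So, with $\iota(\sigma)$ the value on $\sigma^\circ$,
\begin{equation}\label{cells}
\int_X\iota(C_x,g_x)\,d\chi=
\sum_{\sigma\ \mathrm{bounded}}(-1)^{\dim\sigma}\iota(\sigma).
\end{equation}

\begin{lem}\label{tri}
To prove Theorem \ref{PL}, we may assume that $X$ has a unimodular triangulation
adapted to $g$, and that $g$ has representatives on the stars whose differences
take integer values at vertices.
\end{lem}

\begin{proof}
Step 1: We construct an adapted triangulation with real slopes. The coordinate
$t_b$ of a local boundary branch $b$ is well defined up to $\Aff$. Consider the
germs $t_b+\gamma(y)$, with $\gamma$ piecewise affine with real slopes. They form a
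torsor on the compact space of pairs (boundary point, branch through it). The sheaf
of such $\gamma$ is soft, since one can cut off using $\max$ and $\min$. So the
torsor has a section $(\rho_b)$.

Cover the boundary by finitely many charts in which $g$ and all $\rho_b-t_b$ depend
only on $y$. Shrink them slightly and take $R$ large. Then the sets
$\{\rho_b\le-R\}$ and the functions $\rho_b$ on them agree on overlaps. The
complement $X_R$ of the sets $\{\rho_b<-R\}$ is a compact polyhedron. Each point of
$X$ is uniquely $x-\sum\kappa_be_b$ with $x\in X_R$ and $\kappa_b\in[0,\infty]$,
where $\kappa_b=0$ unless $\rho_b(x)=-R$.

Triangulate $X_R$ finely, with $g$ affine on simplices and the loci
$\{\rho_b=-R\}$ locally subcomplexes. Add the cell $\sigma\times[0,\infty]^I$
whenever $\rho_b=-R$ on $\sigma$ for all $b\in I$.

Step 2: We deform $(X,L,g)$ to make the triangulation rational. Let
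$\Gamma_x\subset N_{x,\bR}\times\bR$ be the graph of $g_x$. It is the support of a
rational fan, and a change of representative acts on it by an integral shear. For a
bounded cell $\sigma$, let $W_\sigma$ be the lineality space of $\Gamma_x$ for
$x\in\sigma^\circ$. These are rational spaces, and $W_\sigma\subset W_\tau$ for
$\sigma\subset\tau$.

Each oriented bounded edge $\varepsilon$ lifts to a vector of $W_\varepsilon$ along
the graph of $g$. The three vectors around any triangle add up to zero. This is a
linear system with rational coefficients, so it has a rational solution as close to
the given one as we wish.

At a vertex $v$, move the lifted edge vectors linearly to their new values, and keep
the unbounded directions fixed. This gives conewise linear maps
$H_a\colon\Gamma_v\to N_{v,\bR}\times\bR$, $0\le a\le1$. They are injective and
proper, since $H_a-\mathrm{id}$ has small Lipschitz constant.

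Stratify $\Gamma_v$ by the connected components of the loci where its local cone is
constant. A stratum $S$ is open in the lineality space of that local cone, and its
frontier lies in strata of smaller dimension. We claim that $H_a(S)=S$. By
construction $H_a(S)$ lies in the span of $S$. By induction on dimension and
injectivity, it misses the frontier of $S$. So it lies in $S$, by continuity in $a$.
It is open in $S$ by invariance of domain and closed in $S$ by properness, which
proves the claim.

Thus the new edges at $v$ define a fan with the same support $\Gamma_v$. Use them to
define a new chart and a new representative on the open star of $v$. By the triangle
relations, the transition maps and the differences of representatives are affine,
with the same linear parts as before. We get a triple $(X',L',g')$ and a cellwise
affine homeomorphism $X\to X'$ that preserves all $C_x$, $N_x$ and $g_x$. It
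identifies the sheaves $\cF^\bullet$, the fundamental and CSM classes, and the
\v Cech cocycles for $c_1$. So neither side of \eqref{eqPL} has changed.

The same is true of a dilation, which multiplies all coordinates and representatives
by a positive integer. After a dilation the vertices are lattice points, and
differences of representatives are integers at lattice points.

Step 3: Take the cone over each cell placed at height one, and resolve these cones by
stellar subdivisions as usual. The faces at height zero are already unimodular, so all
new rays have positive height. In the resulting rational triangulation, the lattice of
directions of $\sigma\times[0,\infty]^I$ is the direct sum of that of $\sigma$ and
$\bZ^I$. By \cite[Chapter III, Theorem 4.1]{KKMS}, a dilation of the bounded part has
a subdivision into unimodular simplices. Extend it to the unbounded cells by taking
products.
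\end{proof}

\subsection{Intersection numbers}
Fix a unimodular triangulation. The open star of a vertex $v$ is an open subset of
$\ov\Sigma_v$. Let $Z$ be a tropical cycle supported on cells and their faces at
infinity. Its restriction to the star extends conically to a cycle on $\ov\Sigma_v$,
whose class we denote by $[Z]_v\in A(\Sigma_v)$.

\begin{prop}\label{loc}
If $Z_1,\dots,Z_n$ are such cycles, with codimensions adding up to $d$, then
\[
\int_X[Z_1]\cdots[Z_n]=\sum_v\deg\bigl([Z_1]_v\cdots[Z_n]_v\bigr).
\]
\end{prop}

\begin{proof}
The dual cells $D_v=\{\lambda_v\ge\lambda_u\text{ for all }u\}$ cover $X$. The
coordinates $\lambda_u/(\lambda_v-\lambda_u)$ and $\kappa_i$ give a homeomorphism
$D_v\simeq\ov\Sigma_v$. For $x\in X$, let $\sigma(x)$ be the cell spanned by the
vertices with maximal $\lambda_u$ and the directions with $\kappa_i=\infty$. Let
$\cG_x^\bullet\subset\cF_x^\bullet$ be the subalgebra generated by the linear forms
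vanishing along $\sigma(x)$.

Since $\sigma(x')\subset\sigma(x)$ for $x'$ near $x$, these form a subsheaf of
algebras. Its restriction to $D_v$ is the sheaf of tropical forms of $\ov\Sigma_v$. On
$D_v^\circ=\{\lambda_v>\lambda_u\text{ for all }u\neq v\}$ it equals $\cF^\bullet$.
The fundamental class of $X$ is the sum of the $d$-cubes of all $D_v$, so
$\int_X=\sum_v\int_{\ov\Sigma_v}$ on $H^d(X,\cG^d)$. It is therefore enough to lift
each $[Z]$, of codimension $k$, to a class in $H^k_{|Z|}(X,\cG^k)$ that restricts to
$[Z]_v$ on every $D_v$.

Fix $x$, and let $\sigma$ be the bounded factor of $\sigma(x)$. Near $x$ we can write
$X$ as $\sigma^\circ\times X''$, with $X''$ open in $\ov\Sigma_\sigma$ and $x$ lying
over the barycenter. Then $Z=\sigma^\circ\times Z''$. Choose linear forms that give
coordinates on $\sigma$ and vanish on the unbounded directions of $\sigma(x)$, and let
$V$ be their span. We get
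\[
\cF^\bullet={\textstyle\bigwedge^\bullet}V\boxtimes\cF^\bullet_{X''},\qquad
\cG^\bullet=\mathcal E^\bullet\boxtimes\cF^\bullet_{X''},
\]
where $\mathcal E^\bullet\subset\bigwedge^\bullet V$ is a constructible subsheaf whose
stalk at the barycenter is $\bigwedge^0V$. By the K\"unneth formula, the local
cohomology sheaves satisfy
\[
\cH^j_{|Z|}(\cG^k)_x=\cH^j_{|Z''|}(\cF^k_{X''})_x ,
\]
and this is a direct summand of $\cH^j_{|Z|}(\cF^k)_x$. It is zero for $j<k$ by purity.
For $j=k$ it contains the germ of $[Z]$, which is pulled back from $[Z'']$.

Hence $H^k_{|Z|}=\Gamma(\cH^k_{|Z|})$ for both sheaves, and $[Z]$ has a unique lift. The
restriction of the lift to $D_v$ agrees with the class of the conical extension of $Z$
on $D_v^\circ$. By purity on $\ov\Sigma_v$, they agree on $D_v$.
\end{proof}

\begin{rmk}
The spaces $\ov\Sigma_\sigma$ play the role of the strata of a semistable fiber, as they
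do in the tropical Steenbrink sequence of \cite{AP2}.
\end{rmk}

\subsection{Proof of Theorem \ref{PL}}
We work in the situation of Lemma \ref{tri}. The value of $g$ at a vertex $u$ has a
well defined fractional part $a_u\in[0,1)$. The section $g_0=g-\sum a_u\lambda_u$ has
integer slopes, so it is a Cartier divisor representing $L$.

For each bounded cell $\sigma$, let $\ell$ and $z_u$ be the classes in
$A^1(\Sigma_\sigma)$ of the germs of $g_0$ and $\lambda_u$, and put
\[
\theta=\td c(\Sigma_\sigma)\prod_{\rho\ \mathrm{unbounded}}\td(x_\rho).
\]
These classes are compatible with restriction to stars, and $\sum_uz_u=0$. For
$u\notin\sigma$, the class $z_u$ is that of the ray toward $u$ if $\sigma\cup\{u\}$ is
a simplex, and is zero otherwise.

By \ref{coh} and \ref{chow}, the total CSM cycle of $X$ has class
$c(\Sigma_v)\prod(1+x_\rho)$ at $v$, the product being over the unbounded rays. Writing
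$\deg_\sigma$ for the degree on $\Sigma_\sigma$, Proposition \ref{loc} gives
\[
\int_X\ch(L)\td(X)=\sum_v\deg_v(e^\ell\theta).
\]

Now regard the $z_u$ as independent variables. Define a linear functional on power
series without constant term by
\[
\langle z_uP\rangle=\deg_u(e^\ell\theta P).
\]
This is well defined, since for $u\neq v$ both $\deg_u(z_v\,\cdot)$ and
$\deg_v(z_u\,\cdot)$ equal $\deg_{uv}$, or zero if $uv$ is not an edge. Put
$z=\sum z_u$. Then $\langle zP\rangle=0$ whenever $P(0)=0$, because $z$ vanishes in
every $A(\Sigma_u)$. With $T=\prod_u\td(z_u)$, we obtain
\[
\int_X\ch(L)\td(X)=\langle z\rangle=\langle T(1-e^{-z})\rangle .
\]

Group the vertices by fractional part, and put $z_{<a}=\sum_{a_u<a}z_u$. Telescoping
over $a$, and expanding within each group, gives
\begin{equation}\label{ie}
1-e^{-z}=\sum_a e^{-z_{<a}}
\sum_{\emptyset\ne\sigma\subset\{u\,:\,a_u=a\}}
(-1)^{|\sigma|-1}\prod_{u\in\sigma}(1-e^{-z_u}).
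\end{equation}
After multiplication by $T$, the term of $\sigma$ is divisible by
$\prod_{u\in\sigma}z_u$. So it contributes zero unless $\sigma$ is a simplex, and then
it contributes $(-1)^{\dim\sigma}$ times
\[
\deg_\sigma\Bigl(e^{\ell-z_{<a}}\,\theta\prod_{u\notin\sigma}\td(z_u)\Bigr)
=\chi(\Sigma_\sigma,\ell-z_{<a}).
\]
As $\sigma$ is unimodular, we can change the representative of $g$ by an affine function
with integer values at vertices so that it equals $a$ on $\sigma$. The class
$\ell-z_{<a}$ is then given by the values $\fl{g(u)-a}$ at the neighboring vertices, and
by the integer slopes of $g$ on the unbounded rays. So it is the round-down of the
function that $g-a$ induces on $\Sigma_\sigma$. By Lemma \ref{van}(1),
$\chi(\Sigma_\sigma,\ell-z_{<a})=\iota(\sigma)$.

The bounded cells missing from \eqref{ie} are those on which $a_u$ is not constant. On
such a cell $g$ has nonintegral slope along some edge, so $\iota(\sigma)=0$ by Lemma
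\ref{van}(2). The theorem now follows from \eqref{cells}. \qed

\begin{rmk}
When all $a_u$ are equal, \eqref{ie} is the inclusion--exclusion formula for the structure
sheaf of a normal crossing divisor, as used in $K$-theoretic splitting and degeneration
formulas (\cite[Lemma 3]{L}, \cite[Section 4]{Qu}). The twists by $z_{<a}$ produce the
rounding.
\end{rmk}

\section{An Index Formula}\label{s4}

\subsection{Setup}
Let $s$ be a $C^1$ section of $L$, and $p$ an isolated critical point. In a chart
$C_p\times\bT^r$ at $p$, write a representative as
\[
f=f(p)+\xi(y)+h,\qquad \xi=df(p).
\]
Write $\varphi_\xi=\sum n_Y\mathbf 1_Y$ on $C_p$ as in \eqref{nY}, and put
$\widehat Y=Y\times\bT^r$. For $x\in\widehat Y$, the form $\xi$ is integral on
$\Lambda_x$. Since $p$ is isolated, it follows that
\begin{equation}\label{iso}
dh(x)|_{\Lambda_x}\ne0\qquad\text{for all $x\in\widehat Y\setminus\{p\}$ near $p$}.
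\end{equation}
By Lemma \ref{morse} below, $\mu_p(\widehat Y,h)$ has finitely generated total
cohomology.

\begin{defn}
The \emph{index} of $s$ at $p$ is
\[
\ind_p(s)=\sum_Yn_Y\,\chi(\mu_p(\widehat Y,h)).
\]
\end{defn}

By Mayer--Vietoris it does not depend on the expression \eqref{nY}. If $ds(p)$ is
integral, then $\varphi_\xi=1$ and $\ind_p(s)=\chi(\mu_p(X,f_p))$.

\subsection{The formula}

\begin{thm}\label{main}
Let $X$ be a compact tropical manifold, $L$ a line bundle on $X$, and $s$ a $C^1$ section
of $L$ with finitely many critical points. Then
\[
\sum_{p\ \mathrm{critical}}\ind_p(s)=\int_X\ch(L)\td(X).
\]
In particular, if $s$ is permissible, then $\LMD^\bullet(X;s)$ is finitely generated and
\[
\chi(\LMD^\bullet(X;s))=\int_X\ch(L)\td(X).
\]
\end{thm}

We measure linear forms in the coordinates $(y,t)$ of a fixed finite atlas. A piecewise
linear section $g$ is \emph{$\delta$-close} to $s$ if $|g-s|<\delta$ and, for every $x$,
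the pieces of $g_x-df(x)$ have norm less than $\delta$. Here $f$ is the corresponding
representative of $s$.

\begin{proof}
Choose small disjoint compact neighborhoods $B_p$ of the critical points. By Lemma
\ref{approx} below, there is a piecewise linear section $g$ that is $\delta$-close to $s$.
We evaluate the right hand side of \eqref{eqPL} for small $\delta$.

If $x$ is not critical, then for $x'$ near $x$ the restriction of $ds(x')$ to
$\Lambda_x\subset\Lambda_{x'}$ stays a fixed distance away from the integral forms. By
compactness and Lemma \ref{van}(2), $\iota(C_x,g_x)$ vanishes outside the interiors of
the $B_p$ once $\delta$ is small.

On $B_p$ write $g=f(p)+\xi(y)+\tilde h$. The local cones at points of $B_p$ are among the
finitely many cones $(C_p)_w\times\bR^J$. By Lemma \ref{van}(1), the function
$\varphi_\xi$ of each is induced by that of $C_p$. Since $dh$ tends to zero at $p$, all
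pieces of $\tilde h$ are small when $B_p$ and $\delta$ are. So Proposition \ref{small}
gives
\[
\iota(C_x,g_x)=\sum_Yn_Y\,\chi(\mu_x(\widehat Y,\tilde h)),\qquad x\in B_p .
\]
By Lemma \ref{morse}, the Euler integral of this function over $B_p$ is $\ind_p(s)$ for
small $\delta$. Now apply Theorem \ref{PL}.
\end{proof}

\begin{rmk}
Let $s$ be smooth and $p$ finite. Suppose $\xi$ is integral on the span of no face other
than $\Lambda_p$, and $h|_{\Lambda_p}$ has a nondegenerate critical point of Morse index
$j$. Then $\ind_p(s)=(-1)^j\iota(C_p,\xi)$. At a vertex of a curve with nonintegral
outgoing slopes $a_i$, this is $1+\sum\fl{a_i}$.
\end{rmk}

\begin{lem}\label{approx}
For every $\delta>0$, there is a piecewise linear section $\delta$-close to $s$.
\end{lem}

\begin{proof}
Fix $x$, a chart at $x$ and a representative $f$. Choose a small rational $\eta>0$, then a
rational form $\zeta$ very close to $df(x)$, then a small $\rho>0$, and then $t_0\ll0$. We
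can arrange that $|f-f(x)-\zeta(y)|\le\eta\rho/2$ on the closure of
\[
U_x=\{|y|_1<\rho,\ t_i<t_0+\rho\text{ for all }i\},
\]
and that the function
\[
q_x=f(x)+\zeta(y)+\eta\Bigl(\frac\rho4-|y|_1-\sum_i\max(0,t_i-t_0)\Bigr)
\]
is $\delta$-close to $f$ there. It is piecewise linear with rational slopes. We have
$q_x>f$ at $x$, and $q_x<f$ on the frontier of $U_x$.

Regard $q_x$ as a section of $L$ over $U_x$. Finitely many of the open sets $\{q_x>s\}$
cover $X$. At each point, let $g$ be the largest of the chosen $q_x$ defined there. No
$q_x$ attains this maximum near the frontier of $U_x$. So $g$ is continuous and piecewise
linear, and its pieces come from those of the $q_x$.
\end{proof}

\begin{lem}[{cf.\ \cite{GM}}]\label{morse}
Let $Y$ be a union of faces of $C_p$, and $h$ a $C^1$ function with $h(p)=0$ satisfying
\eqref{iso}. Then $\mu_p(\widehat Y,h)$ has finitely generated total cohomology. Let $B$ be
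a small compact neighborhood of $p$. If $\tilde h$ is piecewise linear with real slopes and
sufficiently close to $h$, then $\mu_x(\widehat Y,\tilde h)$ vanishes near the frontier of
$B$, and
\[
\int_B\chi(\mu_x(\widehat Y,\tilde h))\,d\chi(x)=\chi(\mu_p(\widehat Y,h)).
\]
\end{lem}

\begin{proof}
We use two facts about a continuous function $F$ on a compact set $A\subset\widehat Y$.

(a) Suppose that near $x$, small translations in some direction preserve $A$ and strictly
decrease $F$. Then $\mu_x(A,F)=0$. Indeed, the translation is a homotopy of pairs that moves
a small enough neighborhood of $x$ into $\{F<F(x)\}$.

(b) If $\mu_x(A,F)=0$ whenever $a\le F(x)<a'$, then $\{F<a\}\subset\{F<a'\}$ induces an
isomorphism on cohomology. In general, the relative cohomology of
$(\{F\le a\},\{F<a\})$ is the cohomology of $F^{-1}(a)$ with coefficients in
$R\Gamma_{\{F\ge a\}}\bZ_A$. This follows from proper base change and
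\cite[Proposition 2.7.2]{KS}, applied to $RF_*\bZ_A$.

Translations along $\Lambda_x$ preserve $\widehat Y$ near $x$. So by \eqref{iso}, (a) and
compactness, $\mu_x(\widehat Y,\tilde h)$ vanishes on $B$ outside any prescribed
neighborhood of $p$, once $\tilde h$ is close enough to $h$. Put
$b=|y|^2+\sum e^{2t_i}$. We may therefore assume that $B=\{b\le2R\}\cap\widehat Y$ for a
small $R>0$.

There is a $c>0$ such that every $x\in B$ with $b(x)\ge R/2$ has a unit vector
$e\in\Lambda_x$ with $\partial_eh(x)>c$. Choose $K$ with $Kc>\max_B|db|$, and then
$0<\epsilon<R/4K$. Put
\[
A=\{x\in B: b+Kh\le R\}.
\]
In the region $|h|\le2\epsilon$, the set $A$ contains $\{b\le R/2\}$ in its interior and
does not meet $\{b=2R\}$. At its frontier points in this region, translation along $-e$
decreases $h$, $\tilde h$ and $b+Kh$, so it preserves $A$. Thus in this region
$\mu_x(A,h)=0$ for $x\ne p$. We may also assume that $|\tilde h-h|<\epsilon/4$, and that in
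this region $\mu_x(A,\tilde h)=0$ outside a neighborhood $B'$ of $p$ contained in
$\{b<R/2,\ |h|<\epsilon/4\}$.

Write $P_F(a,a')=(A\cap\{F<a\epsilon\},\,A\cap\{F<-a'\epsilon\})$. By (b), the cohomology of
$P_h(a,a')$ is that of $\mu_p(\widehat Y,h)$ for all $a,a'\in(0,2]$. Likewise the cohomology
of $P_{\tilde h}(a,a')$ is independent of $a,a'\in[\frac12,\frac32]$. In the chain
\[
P_h(\tfrac12,\tfrac32)\subset P_{\tilde h}(\tfrac34,\tfrac54)\subset
P_h(1,1)\subset P_{\tilde h}(\tfrac54,\tfrac34),
\]
both composites of two consecutive inclusions are isomorphisms on cohomology. So all three
inclusions are.

It remains to compute the cohomology of $P_{\tilde h}(1,1)$ by (b). On each level
$|a|\le\epsilon$, the complex $R\Gamma_{\{\tilde h\ge a\}}\bZ_A$ is supported in $B'$, where
it is constructible. By (a) it vanishes unless $\tilde h$ is constantly $a$ on some cell, so
only finitely many levels contribute. Each has finitely generated cohomology, with Euler
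characteristic the Euler integral of $\chi(\mu_x(\widehat Y,\tilde h))$ over that level.
Adding them gives the lemma.
\end{proof}

\subsection{Existence of permissible sections}

\begin{prop}\label{exist}
Every line bundle on a compact tropical manifold has a smooth permissible section.
\end{prop}

\begin{proof}
Smooth sections exist by partitions of unity. The sets $X_k=\{x:\dim\Lambda_x\le k\}$ are
closed, and $S=X_k\setminus X_{k-1}$ is a smooth manifold with tangent spaces $\Lambda_x$.
Suppose inductively that the critical points of $s$ in $X_{k-1}$ are isolated in $X$ and
have integral differential. Then the critical points in $S$ form a compact set. By
transversality, we can add a small smooth function supported away from $X_{k-1}$ so that
they become nondegenerate for $s|_S$. They are then finite in number.

Let $p$ be one of them. Split the lattice, so that $y=(y',y'')$ with $y'\in\Lambda_p$, and
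take a representative $f$ with $d(f|_S)(p)=0$. Using a cutoff function with small support,
replace $f$ near $p$ by
\[
f(y',0,-\infty)+|y''|^2+\sum e^{2t_i}.
\]
This does not change $s$ on $X_k$, and now $df(p)=0$. At a critical point $x$ close to $p$,
the form $df(x)|_{\Lambda_x}$ is integral and small, hence zero. The radial vector $y''$
lies in $\Lambda_x$, and so does $e_i$ whenever $t_i$ is finite. This forces $y''=0$ and
$t=-\infty$, and then $x=p$ by nondegeneracy. So the inductive hypothesis holds for $X_k$.
For $k=d$ it says that $s$ is permissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} O. Amini, M. Piquerez,
\emph{Homology of tropical fans}, arXiv:2105.01504.

\bibitem{AP2} O. Amini, M. Piquerez,
\emph{Hodge theory for tropical varieties}, arXiv:2007.07826.

\bibitem{AK} F. Ardila, C. Klivans,
\emph{The Bergman complex of a matroid and phylogenetic trees},
J. Combin. Theory Ser. B {\bf 96} (2006), 38--49.

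\bibitem{BEST} A. Berget, C. Eur, H. Spink, D. Tseng,
\emph{Tautological classes of matroids},
Invent. Math. {\bf 233} (2023), 951--1039.

\bibitem{CCKR} M. Chan, E. Clader, C. Klivans, D. Ross,
\emph{Piecewise-exponential functions and Ehrhart fans}, arXiv:2503.22636.

\bibitem{Ch} R. Cheng,
\emph{On the tangent bundle and the divisor theory of a general matroid},
arXiv:2510.06609.

\bibitem{CLS} D. Cox, J. Little, H. Schenck,
\emph{Toric varieties}, Amer. Math. Soc., Providence, 2011.

\bibitem{FR} G. Fran\c cois, J. Rau,
\emph{The diagonal of tropical matroid varieties and cycle intersections},
Collect. Math. {\bf 64} (2013), 185--210.

\bibitem{Fu} W. Fulton,
\emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GM} D. Gromoll, W. Meyer,
\emph{On differentiable functions with isolated critical points},
Topology {\bf 8} (1969), 361--369.

\bibitem{GS1} A. Gross, F. Shokrieh,
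\emph{A sheaf-theoretic approach to tropical homology},
J. Algebra {\bf 635} (2023), 577--641.

\bibitem{GS2} A. Gross, F. Shokrieh,
\emph{Cycles, cocycles, and duality on tropical manifolds},
Proc. Amer. Math. Soc. {\bf 149} (2021), 2429--2444.

\bibitem{JRS} P. Jell, J. Rau, K. Shaw,
\emph{Lefschetz $(1,1)$-theorem in tropical geometry},
\'Epijournal G\'eom. Alg\'ebrique {\bf 2} (2018), Art. 11.

\bibitem{KS} M. Kashiwara, P. Schapira,
\emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.

\bibitem{LLPP} M. Larson, S. Li, S. Payne, N. Proudfoot,
\emph{$K$-rings of wonderful varieties and matroids},
Adv. Math. {\bf 441} (2024), 109554.

\bibitem{L} Y.-P. Lee,
\emph{Quantum $K$-theory, I: Foundations},
Duke Math. J. {\bf 121} (2004), 389--424.

\bibitem{LRS1} L. L\'opez de Medrano, F. Rinc\'on, K. Shaw,
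\emph{Chern--Schwartz--MacPherson cycles of matroids},
Proc. Lond. Math. Soc. {\bf 120} (2020), 1--27.

\bibitem{LRS2} L. L\'opez de Medrano, F. Rinc\'on, K. Shaw,
\emph{Chern classes of tropical manifolds}, arXiv:2309.00229.

\bibitem{Qu} F. Qu,
\emph{Virtual pullbacks in $K$-theory},
Ann. Inst. Fourier {\bf 68} (2018), 1609--1641.

\bibitem{Ts1} Y. Tsutsui,
\emph{Graded modules associated with permissible $C^\infty$-divisors on tropical
manifolds}, arXiv:2306.08905.

\bibitem{Ts2} Y. Tsutsui,
\emph{The complement of tropical curves in moderate position on tropical surfaces},
arXiv:2403.19576.

\end{thebibliography}
\end{document}
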